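\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{rem}{Remark}
\newtheorem*{plan}{Plan of the argument}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\house}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Py}{Py}

\title{Definite forms over infinite real abelian fields}
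\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a totally real algebraic extension of $\Q$. If $K$ has finite degree, some definite quadratic form represents all its totally positive integers. In infinite degree such a universal form may or may not exist, and Daans, Kala and Man showed that there is none when the integers of $K$ have the Northcott property. We prove that there is no universal form, of any degree, over any real abelian field of infinite degree, nor over a totally real finite extension of one. For those among these fields which lack the Northcott property, we also show that the ring of integers has infinite Pythagoras number. This applies to the maximal real abelian field and to every cyclotomic $\Z_p$-extension of a totally real number field.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a \emph{totally real field}, that is, a subfield of $\overline{\Q} \subset \C$, of finite or infinite degree, all of whose embeddings are real. We write $\OO_K$ for its ring of integers and $\OO_K^+$ for the set of totally positive elements of $\OO_K$.

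\begin{defin}
A form $\Phi \in K[Y_1, \dots, Y_r]$ of degree $d \geq 2$ is \emph{definite} if $\sigma\Phi$ is positive on $\R^r \setminus \{0\}$ for each embedding $\sigma$ of $K$; then $d$ is even. It \emph{represents} $\alpha$ if $\alpha=\Phi(\ve{y})$ for some $\ve{y} \in \OO_K^r$. It is \emph{universal} if it is definite and represents every element of $\OO_K^+$.

The \emph{length} of a sum of squares in $\OO_K$ is the least number of squares needed to write it. The \emph{Pythagoras number} $\Py(\OO_K)$ is the supremum of the lengths.
\end{defin}

Over a totally real number field a universal quadratic form always exists, as a consequence of \cite{HKK}. The Pythagoras number is finite, although it is unbounded as the field varies (\cite{Scharlau}). In infinite degree both questions are more delicate, and the answers cannot be read off the subfields of finite degree, because a number may become representable in a larger field. Over the field of all totally real numbers, for instance, the form $Y^2$ is universal.

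The \emph{house} $\house{x}$ of an algebraic number $x$ is the largest modulus of its conjugates. We say that $\OO_K$ has the \emph{Northcott property} if only finitely many of its elements have house below any given bound. Daans, Kala and Man, who began the study of universal forms in infinite degree, found the following obstruction.

\begin{thm*}[\cite{DKM}]
Let $K$ be a totally real field of infinite degree. If $\OO_K$ has the Northcott property, there is no universal quadratic form over $K$.
\end{thm*}

By \cite{BZ} this applies to abelian fields whose Galois group has finite exponent; Prakash extended it to forms of higher degree in \cite{Prakash}. A second obstruction comes from units: there is no universal quadratic form if the totally positive units fall into infinitely many classes modulo squares (\cite{DKM}, \cite{DKMWY}). As for sums of squares, Daans, Gajovi\'c, Man and Yatsyna treated certain infinite real cyclotomic fields, and proved:

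\begin{thm*}[\cite{DGMY}]
If $K$ is the compositum of all real quadratic fields, then $\Py(\OO_K)=\infty$.
\end{thm*}

The two obstructions miss some of the most familiar fields of infinite degree. The cyclotomic $\Z_2$-extension of $\Q$ contains the integers $2\cos(\pi/2^n)$, of house less than $2$, and by a theorem of Weber all its totally positive units are squares. Here we settle the existence of universal forms for all real abelian fields. For a number field $k$, let $k^c$ be the field generated over $k$ by all roots of unity.

\begin{thm} \label{main}
Let $k$ be a number field and let $K \subset k^c$ be a totally real field of infinite degree. Then there is no universal form, of any degree, over $K$.
\end{thm}

\begin{rem}
We have not asked that $\Phi$ have integral coefficients. A finitely generated $\OO_K$-submodule of $K^r$ is contained in a free one, so the theorem also excludes universal quadratic lattices in the sense of \cite{DKM}, classical or not.
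\end{rem}

\begin{rem}
It is asked in \cite{DKM} whether either obstruction has a converse. For the first one a negative answer is given in \cite{DKMWY}. By theorem \ref{main}, the cyclotomic $\Z_2$-extension of $\Q$ is a counterexample to both at once. On the other hand one cannot pass from abelian to prosolvable extensions, since $Y^2$ is universal over the Pythagorean closure of $\Q$ (see \cite{DKM}).
\end{rem}

The new case of theorem \ref{main} is the one where the Northcott property fails, and there we prove something sharper. Let $\RR_k$ be the ring of all totally real algebraic integers in $k^c$.

\begin{thm} \label{powers}
Let $K \subset k^c$ be a totally real field such that $\OO_K$ does not have the Northcott property. Let $\Phi$ be a definite form over $K$, of degree $d$, in $r$ variables. Then there exist $x_0, \dots, x_r \in \OO_K$ such that the equation
\begin{equation} \label{equation}
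\Phi(Y_1, \dots, Y_r)=x_0^d+ \dots +x_r^d
\end{equation}
has no solution in $\OO_K$, nor even in $\RR_k$.
\end{thm}

Taking for $\Phi$ a sum of squares, we get information on Pythagoras numbers.

\begin{cor} \label{pyth}
\leavevmode
\begin{enumerate}[i)]
\item If $K$ is as in theorem \ref{powers}, then $\Py(\OO_K)=\infty$.
\item This applies to the maximal real abelian extension of $\Q$, to the cyclotomic $\Z_p$-extension of any totally real number field, and to every real abelian field of infinite degree in which only finitely many primes ramify.
\item The Pythagoras number of $\Z[2\cos(2\pi/n)]$ tends to infinity with $n$.
\end{enumerate}
\end{cor}

For quadratic forms the failure of universality does not come only from the limit on the number of variables. It persists when any number of squares is allowed.

\begin{thm} \label{cone}
Let $K$ be as in theorem \ref{main} and let $a_1, \dots, a_m \in K$ be totally positive. Then some element of $\OO_K^+$ is not of the form $a_1 s_1+ \dots +a_m s_m$ with each $s_j$ a sum of squares in $\OO_K$.
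\end{thm}

In particular there is no integer $N \geq 1$ such that $N\OO_K^+$ consists of sums of integral squares.

\begin{rem}
Theorems \ref{main} and \ref{cone} cover every real abelian field of infinite degree, but corollary \ref{pyth} does not. In section \ref{periods} we prove that $\Py(\OO_K)=\infty$ for every infinite compositum of real abelian fields of prime conductor, with or without the Northcott property. We do not determine the Pythagoras number for a general abelian field whose integers have that property.
\end{rem}

The heart of the proofs is proposition \ref{transfer}. It says that if a definite form represents the values of a Laurent polynomial at sufficiently many roots of unity, then it represents the polynomial identically, after the variables have been raised to a suitable power. This is in the spirit of the theorem of Davenport, Lewis and Schinzel (\cite{DLS}) on polynomials whose values are sums of two squares. To prove it we combine Loxton's theorem with the description of torsion points on subvarieties of tori, a method due to Dvornicich and Zannier (\cite{DZ}). They apply it to finite covers; our equations have several unknowns, and definiteness takes the place of finiteness. The resulting identity is then refuted by looking at lowest order terms at a real zero, a standard device for sums of squares in local rings (see \cite{CDLR}).

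The following symbols are used throughout.
\begin{description}
\item[$\house{x}$] the house of $x$
\item[$\tr(x)$] the arithmetic mean of the conjugates of $x$ over $\Q$
\item[$\RR_k$] the ring of totally real integers of $k^c$
\item[$\T^n$] the points of $\gm^n(\C)$ whose coordinates have modulus $1$
\item[$\ve{X}$, $\ve{X}^D$] the vectors $(X_1, \dots, X_n)$ and $(X_1^D, \dots, X_n^D)$
\item[$\ve{\zeta}$, $\ve{\xi}$, $\ve{\tau}$] torsion points, that is, vectors of roots of unity
\item[$f$, $g$] Laurent polynomials, always with algebraic coefficients
\end{description}
If $y$ is a non-zero totally real algebraic integer, then $\house{y} \geq 1$, and $\tr(y^2) \geq 1$ by the inequality between arithmetic and geometric means.

\section{First reductions}

We organize the proof of theorem \ref{main} in five steps. The two in this section dispose of the Northcott case and describe what its failure means.

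\begin{step}
The case where $\OO_K$ has the Northcott property.
\end{step}

Let $\Phi$ be definite of degree $d$. It has finitely many conjugates, and each of them has a positive minimum on the unit sphere of $\R^r$. Hence there is a constant $C$ such that
\begin{equation} \label{bound}
\house{y_j} \leq C\, \house{\Phi(\ve{y})}^{1/d} \qquad (j=1, \dots, r)
\end{equation}
for every vector $\ve{y}$ of totally real algebraic numbers. The next lemma is the descent of \cite{DKM}, in a form that will also serve for theorem \ref{cone}.

\begin{lemma} \label{descent}
Let $K$ be totally real, and assume that $\OO_K$ has the Northcott property. Let $F_0 \subset K$ be a number field and $C>0$. Suppose that each $\alpha \in \OO_K^+$ lies in a field generated over $F_0$ by elements of $\OO_K$ of house at most $C \house{\alpha}^{1/2}$. Then $K$ has finite degree.
\end{lemma}

\begin{proof}
The elements of $\OO_K$ of house at most $3C^2$ generate over $F_0$ a number field $F$. If $F \neq K$, we can choose $x \in \OO_K \setminus F$ of least house $h$, and $h>3C^2$. The number $\alpha=x+\lfloor h \rfloor+1$ is totally positive and has house at most $3h$. Since $C(3h)^{1/2}<h$, the generators given by the hypothesis lie in $F$. So $\alpha \in F$, and then $x \in F$, a contradiction.
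\end{proof}

If $\Phi$ is universal, \eqref{bound} shows that the last hypothesis of the lemma holds, with $F_0$ the field generated by the coefficients of $\Phi$. This proves theorem \ref{main} when $\OO_K$ has the Northcott property.

\begin{step}
Otherwise, $\OO_K$ contains many values of one Laurent polynomial at roots of unity.
\end{step}

We rely on two known results. A \emph{torsion coset} in $\gm^N$ is a translate $\ve{\tau} H$ of a connected algebraic subgroup $H$ by a torsion point $\ve{\tau}$.

\begin{thm*}[Loxton, \cite{Loxton}]
For each $B$ there is an integer $b$ such that every algebraic integer of $\Q^c$ of house at most $B$ is a sum of at most $b$ roots of unity.
\end{thm*}

\begin{thm*}[Laurent, \cite{Laurent}]
The Zariski closure of a set of torsion points of $\gm^N$ is a finite union of torsion cosets.
\end{thm*}

Loxton's theorem was carried over to $k^c$ in \cite{DZ}. We recall the short argument.

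\begin{lemma} \label{loxton}
Given $k$ and $B$, there are finitely many linear forms with algebraic coefficients such that every algebraic integer $x \in k^c$ with $\house{x} \leq B$ is the value of one of them at a torsion point.
\end{lemma}

\begin{proof}
Choose a basis $w_1, \dots, w_m$ of $k^c$ over $\Q^c$ made of algebraic integers, and let $w_1^*, \dots, w_m^*$ be the dual basis for the trace $\Tr$ of $k^c/\Q^c$. Then $x=\sum_j \Tr(xw_j)\, w_j^*$. Each $\Tr(xw_j)$ is an integer of $\Q^c$ of house at most $mB\house{w_j}$, hence a sum of boundedly many roots of unity.
\end{proof}

We call a Laurent polynomial in $n$ variables \emph{real} if it takes real values on $\T^n$. The following observation will be used twice. Let $L$ be a linear form, and let $S$ be a torsion coset containing a Zariski dense set of torsion points at which $L$ is real. Denote by $\overline{L}$ the form with complex conjugate coefficients. The equation $L(\ve{w})=\overline{L}(\ve{w}^{-1})$ holds at those points, hence on all of $S$. Therefore
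\begin{equation} \label{real}
L \text{ is real at every point of } S \text{ whose coordinates have modulus } 1.
\end{equation}

We say that a real Laurent polynomial $f$ has a \emph{simple real zero} if there are $\ve{\theta}, \ve{u} \in \R^n$ such that
\begin{equation} \label{simple}
f\big(e^{i(\ve{\theta}+t\ve{u})}\big)=t+O(t^2) \qquad \text{as } t \to 0,
\end{equation}
the exponential being taken in each coordinate.

\begin{lemma} \label{family}
Let $K$ be as in theorem \ref{powers}. There are a real Laurent polynomial $f$ in $n \geq 1$ variables, with a simple real zero, and a Zariski dense set $Z \subset \gm^n$ of torsion points, such that $f(Z) \subset \OO_K$.
\end{lemma}

\begin{proof}
By lemma \ref{loxton} there are a linear form $L$ and a set $\Sigma$ of torsion points such that $L(\Sigma)$ is an infinite subset of $\OO_K$. The closure of $\Sigma$ has an irreducible component $S$ on which $L$ is not constant, and $\Sigma \cap S$ is dense in $S$. By Laurent's theorem $S=\ve{\tau}H$ is a torsion coset. Choose an isomorphism $s \colon \gm^n \to H$; its coordinates are monomials. Put
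\begin{equation*}
f_0(\ve{X})=L(\ve{\tau}s(\ve{X})), \qquad Z=\{ \ve{\zeta} \mid \ve{\tau}s(\ve{\zeta}) \in \Sigma \}.
\end{equation*}
Then $Z$ is a Zariski dense set of torsion points, $f_0(Z) \subset \OO_K$, and $f_0$ is real by \eqref{real}.

Since $\T^n$ is Zariski dense in $\gm^n$, the function $\ve{\theta} \mapsto f_0(e^{i\ve{\theta}})$ is not constant. The open set where its gradient does not vanish is thus not empty, and its image is open in $\R$. So at some point $\ve{\theta}$ of this set the function takes a rational value $b/a$, with $a,b \in \Z$. The polynomial $f=af_0-b$ satisfies \eqref{simple} for a suitable $\ve{u}$.
\end{proof}

\begin{plan}
We shall take $x_j=f(\ve{\zeta}_j)$ in \eqref{equation}, with $\ve{\zeta}_0, \dots, \ve{\zeta}_r$ varying independently in $Z$. The right hand side then has bounded house, and so has any solution. Hence the solutions are themselves short combinations of roots of unity, and if they always exist they can be interpolated by real Laurent polynomials. Near a point where all the $x_j$ vanish, this writes a positive form in $r+1$ variables in terms of only $r$ linear forms, which is impossible.
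\end{plan}

\section{Definite equations at roots of unity}

\begin{step}
Solutions at a dense set of torsion points give a solution in Laurent polynomials.
\end{step}

\begin{prop} \label{transfer}
Let $k$ be a number field, let $\Phi$ be a definite form in $r$ variables over some totally real field, and let $g$ be a Laurent polynomial in $n$ variables. Suppose that the equation $\Phi(\ve{Y})=g(\ve{\zeta})$ has a solution in $\RR_k^r$ for every $\ve{\zeta}$ in a Zariski dense set $Z \subset \gm^n$ of torsion points. Then there are an integer $D \geq 1$ and real Laurent polynomials $y_1, \dots, y_r$ such that
\begin{equation*}
\Phi\big(y_1(\ve{X}), \dots, y_r(\ve{X})\big)=g(\ve{X}^D).
\end{equation*}
\end{prop}

\begin{proof}
Choose a solution for each $\ve{\zeta} \in Z$. The house of $g(\ve{\zeta})$ is at most the sum of the houses of the coefficients of $g$, so by \eqref{bound} the coordinates of the solutions have bounded house. Apply lemma \ref{loxton} to each coordinate. Only finitely many $r$-tuples of linear forms occur, and $\gm^n$ is irreducible; so one $r$-tuple serves for a Zariski dense subset of $Z$, to which we now restrict. Giving separate variables to the $r$ forms, we obtain linear forms $L_1, \dots, L_r$ in $N$ variables and a set $\Sigma \subset \gm^n \times \gm^N$ of torsion points, which projects onto $Z$, such that
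\begin{equation} \label{points}
L_j(\ve{\xi}) \in \R \quad \text{and} \quad \Phi\big(L_1(\ve{\xi}), \dots, L_r(\ve{\xi})\big)=g(\ve{\zeta}) \qquad \text{for all } (\ve{\zeta},\ve{\xi}) \in \Sigma.
\end{equation}
We regard the $L_j$ as functions on $\gm^n \times \gm^N$, and call $\pi$ the projection to $\gm^n$.

Some irreducible component $S$ of the closure of $\Sigma$ has dense image under $\pi$. By Laurent's theorem $S=\ve{\tau}H$ is a torsion coset. As $\Sigma \cap S$ is dense in $S$, it follows from \eqref{points} that
\begin{equation} \label{identity}
\Phi(L_1, \dots, L_r)=g \circ \pi \qquad \text{on } S,
\end{equation}
and that each $L_j$ satisfies \eqref{real}.

The homomorphism $\pi \colon H \to \gm^n$ is dominant, so it embeds $\Z^n$ in the character group of $H$. This embedding has a left inverse over $\Q$. Clearing denominators, we find an integer $D \geq 1$ and a homomorphism $s \colon \gm^n \to H$ with $\pi(s(\ve{X}))=\ve{X}^D$. Choose a torsion point $\ve{\varepsilon}$ with $\ve{\varepsilon}^D=\pi(\ve{\tau})^{-1}$; after replacing $\ve{\tau}$ by $\ve{\tau}s(\ve{\varepsilon})$ we have $\pi(\ve{\tau})=1$. Now define
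\begin{equation*}
y_j(\ve{X})=L_j(\ve{\tau}s(\ve{X})).
\end{equation*}
These are Laurent polynomials, and \eqref{identity} gives the required equation. If $\ve{X} \in \T^n$, all the coordinates of $\ve{\tau}s(\ve{X})$ have modulus $1$, so the $y_j$ are real.
\end{proof}

\begin{step}
Passing to the terms of lowest order.
\end{step}

\begin{prop} \label{leading}
Let $k$ and $\Phi$ be as in proposition \ref{transfer}, and let $d=\deg \Phi$. Let $f$ be a real Laurent polynomial in $n$ variables with a simple real zero, and let $P \in \Z[T_0, \dots, T_l]$ be a non-zero form. Suppose that the equation
\begin{equation*}
\Phi(\ve{Y})=P\big(f(\ve{\zeta}_0), \dots, f(\ve{\zeta}_l)\big)
\end{equation*}
has a solution in $\RR_k^r$ for a Zariski dense set of torsion points $(\ve{\zeta}_0, \dots, \ve{\zeta}_l)$ of $(\gm^n)^{l+1}$. Then $d$ divides $\deg P$, and there are forms $q_1, \dots, q_r \in \R[T_0, \dots, T_l]$ of degree $(\deg P)/d$ such that
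\begin{equation*}
P=\Phi(q_1, \dots, q_r).
\end{equation*}
\end{prop}

\begin{proof}
Apply proposition \ref{transfer} to $g=P(f(\ve{X}_0), \dots, f(\ve{X}_l))$. Take $\ve{\theta}$ and $\ve{u}$ as in \eqref{simple}, and in the resulting identity substitute
\begin{equation*}
\ve{X}_j=e^{i(\ve{\theta}+t_j\ve{u})/D}, \qquad j=0, \dots, l.
\end{equation*}
Since $y_1, \dots, y_r$ are real, they become real-valued analytic functions $\varphi_1, \dots, \varphi_r$ of $\ve{t} \in \R^{l+1}$, and
\begin{equation} \label{taylor}
\Phi\big(\varphi_1(\ve{t}), \dots, \varphi_r(\ve{t})\big)=P(\ve{t})+O\big(|\ve{t}|^{\deg P+1}\big).
\end{equation}
In particular the $\varphi_j$ are not all zero. Let $\nu$ be the least of their orders of vanishing at the origin, and let $q_j$ be the part of degree $\nu$ in the Taylor series of $\varphi_j$. At some real point the $q_j$ do not all vanish, and there $\Phi(q_1, \dots, q_r)>0$. Hence $\Phi(q_1, \dots, q_r)$ is a non-zero form of degree $d\nu$, and it is the lowest order term on the left of \eqref{taylor}. So it equals $P$.
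\end{proof}

\section{Proof of the main theorems}

\begin{step}
Conclusion for theorems \ref{powers} and \ref{main}.
\end{step}

Let $K$ and $\Phi$ be as in theorem \ref{powers}, and take $f$ and $Z$ from lemma \ref{family}. Assume that \eqref{equation} can be solved in $\RR_k$ for all $x_0, \dots, x_r \in \OO_K$. The set $Z^{r+1}$ is Zariski dense in $(\gm^n)^{r+1}$, so proposition \ref{leading} applies, and gives real linear forms $q_1, \dots, q_r$ with
\begin{equation} \label{absurd}
T_0^d+ \dots +T_r^d=\Phi(q_1, \dots, q_r).
\end{equation}
These $r$ linear forms in $r+1$ variables have a common zero $\ve{t} \neq 0$ in $\R^{r+1}$. At $\ve{t}$ the right side of \eqref{absurd} vanishes, while the left side is positive because $d$ is even. This contradiction proves theorem \ref{powers}.

The number $x_0^d+ \dots +x_r^d$ that we have found is not $0$, since $0$ is represented. All its conjugates are non-negative, so it belongs to $\OO_K^+$, and $\Phi$ is not universal. Together with step 1, this proves theorem \ref{main}. \qed

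\section{Proof of the other statements}

It remains to establish corollary \ref{pyth} and theorem \ref{cone}.

\begin{proof}[Proof of corollary \ref{pyth}]
i) With $\Phi=Y_1^2+ \dots +Y_r^2$, theorem \ref{powers} gives an element of length exactly $r+1$.

ii) We first check that the integers of the cyclotomic $\Z_p$-extension $\Q_{\infty}$ of $\Q$ do not have the Northcott property. For $p=2$ this was noted in the introduction. For $p$ odd and $n \geq 2$, let $\omega$ be a root of unity of order $p^n$, and consider $\sum_a \omega^a$, where $a$ runs over the solutions of $a^{p-1} \equiv 1 \pmod{p^n}$. This is an integer of $\Q_{\infty}$ of house at most $p-1$. The exponents are distinct and non-zero modulo $p$, and $1, \omega, \dots, \omega^{p-1}$ is a basis of $\Q(\omega)$ over $\Q(\omega^p)$; so the sum is not in $\Q(\omega^p)$. Hence different values of $n$ give different numbers.

Each field in the statement contains $\Q_{\infty}$ for some $p$. This is clear in the first two cases. In the third, the field is fixed by a closed subgroup of infinite index in $\prod_{p \in S} \Z_p^{*}$, for a finite set $S$. This group is the product of a finite group and $\prod_{p \in S} \Z_p$. The image of our subgroup in the second factor has infinite index and is the product of its projections, so one of these projections is trivial.

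iii) Suppose that the Pythagoras number is at most $r$ for all $n$ in an infinite set $\mathcal{N}$. Take $f=X+X^{-1}$, which has a simple real zero at $X=i$. The points of $\gm^{r+1}$ whose order divides some $n \in \mathcal{N}$ are Zariski dense, and at each of them $f(\zeta_0)^2+ \dots +f(\zeta_r)^2$ is a sum of $r$ squares in $\RR_{\Q}$. Proposition \ref{leading} gives \eqref{absurd} with $d=2$, which we have seen to be impossible.
\end{proof}

For theorem \ref{cone} we need Motzkin's example.

\begin{thm*}[\cite{Motzkin}]
The form
\begin{equation*}
M=T_0^4T_1^2+T_0^2T_1^4+T_2^6-3T_0^2T_1^2T_2^2
\end{equation*}
is non-negative on $\R^3$, but it is not a sum of squares in $\R[T_0,T_1,T_2]$.
\end{thm*}

\begin{proof}[Proof of theorem \ref{cone}]
Assume that every $\alpha \in \OO_K^+$ is a finite sum of terms $a_jy^2$ with $y \in \OO_K \setminus \{0\}$. Let $c>0$ be the least of all the conjugates of $a_1, \dots, a_m$. In any such expression we have $\house{y}^2 \leq \house{\alpha}/c$ for each term. By lemma \ref{descent}, applied with $F_0=\Q(a_1, \dots, a_m)$, the ring $\OO_K$ does not have the Northcott property. So we may take $f$ and $Z$ as in lemma \ref{family}.

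Each term also satisfies $\tr(a_jy^2) \geq c \tr(y^2) \geq c$, so there are at most $\house{\alpha}/c$ terms. Now consider the numbers
\begin{equation*}
\alpha=M\big(f(\ve{\zeta}_0),f(\ve{\zeta}_1),f(\ve{\zeta}_2)\big), \qquad \ve{\zeta}_0, \ve{\zeta}_1, \ve{\zeta}_2 \in Z.
\end{equation*}
They lie in $\OO_K^+ \cup \{0\}$ and have bounded house. Hence there is an integer $R$ such that all of them are represented by the single definite form
\begin{equation*}
\Phi=\sum_{j=1}^{m} a_j\,(Y_{j,1}^2+ \dots +Y_{j,R}^2).
\end{equation*}
By proposition \ref{leading}, $M$ is the value of $\Phi$ at a vector of real cubic forms. The $a_j$ are positive real numbers, so $M$ is a sum of squares of real forms, against Motzkin's theorem.
\end{proof}

\section{Another method for Pythagoras numbers} \label{periods}

When $\OO_K$ has the Northcott property there are no families of bounded house to interpolate. One can then try to increase the length by one at a time, adding the square of a short integer from a new field, as Scharlau does for multiquadratic fields in \cite{Scharlau}. This needs a precise knowledge of the short integers, which is available for Gaussian periods. The method works when the periods have many terms, which is just the case left out by theorem \ref{powers}.

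\begin{prop} \label{prime}
For each $p$ in an infinite set of primes, let $K_p \neq \Q$ be a real abelian field of conductor $p$. If $K$ is the compositum of the $K_p$, then $\Py(\OO_K)=\infty$.
\end{prop}

Fix one of the primes $p$. Put $e=[K_p:\Q] \geq 2$, and let $F$ be the compositum of the $K_q$ with $q \neq p$. The Gaussian periods $\eta_1, \dots, \eta_e$ of $K_p$ are sums of $(p-1)/e$ roots of unity. They form a normal integral basis of $K_p$, and they satisfy
\begin{equation*}
\eta_1+ \dots +\eta_e=-1, \qquad \Tr_{K_p/\Q}(\eta_i\eta_j)=p\,\delta_{ij}-\frac{p-1}{e}.
\end{equation*}
Since $p$ is unramified in $F$, they are also a basis of $\OO_K$ over $\OO_F$. For $y=\sum b_i\eta_i$, with $b_i \in \OO_F$, put $\overline{y}=e^{-1}\Tr_{K/F}(y)=-e^{-1}\sum b_i$. The formulas above give
\begin{equation} \label{variance}
\tr(y^2)=\tr(\overline{y}^{\,2})+V(y), \qquad \text{where } V(y)=\frac{p}{e^2}\sum_{i<j} \tr\big((b_i-b_j)^2\big).
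\end{equation}
We set $v=V(\eta_1)=p(e-1)/e^2$, so that $v \geq p/(2e)$.

\begin{lemma} \label{gap}
Let $y \in \OO_K \setminus F$. Either $\pm y=\eta_i+a$ for some $i$ and some $a \in \OO_F$, and then $V(y)=v$; or $V(y) \geq 4v/3$.
\end{lemma}

\begin{proof}
The $b_i$ are not all equal. If all but one of them are equal, then $y=b\eta_i+a$ with $a,b \in \OO_F$ and $b \neq 0$, and $V(y)=v\tr(b^2)$. By a theorem of Siegel (\cite{Siegel}), a totally positive integer other than $1$ has mean trace at least $3/2$, and this settles the case. Otherwise the $b_i$ take two values, each at least twice, or they take at least three values. The number of pairs $i<j$ with $b_i \neq b_j$ is then at least $2(e-2)$ with $e \geq 4$, or at least $2e-3$ with $e \geq 3$. Both are at least $4(e-1)/3$, and each such pair contributes at least $1$ to the sum in \eqref{variance}.
\end{proof}

\begin{proof}[Proof of proposition \ref{prime}]
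If $(p-1)/e$ stays bounded for infinitely many $p$, the periods give infinitely many integers of bounded house, and corollary \ref{pyth} applies. So we may assume that $v \to \infty$ with $p$.

Let $\beta \in \OO_K$ be a sum of squares of length $s$; we look for one of greater length. Fix an integer $A>2\big(\sqrt{\tr(\beta)+1}+1\big)$. Choose $p$ so large that $\beta \in F$ and $v/3>\tr(\beta)+A^2$. For the integers $c$ with $0 \leq c<A$ put
\begin{equation*}
\alpha_c=\beta+(\eta_1+c)^2, \qquad \text{so that} \qquad \tr(\alpha_c)=\tr(\beta)+v+(c-1/e)^2<4v/3.
\end{equation*}
We have $\alpha_c \notin F$. Otherwise $\eta_1+c$ would be an irrational square root of a rational number, whereas its mean trace $c-1/e$ is not zero.

Assume that each $\alpha_c$ is a sum of at most $s$ squares, and fix such an expression. By \eqref{variance} and lemma \ref{gap}, exactly one of the numbers being squared lies outside $F$, and up to sign it equals $\eta_i+a$ with $a \in \OO_F$. Thus
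\begin{equation*}
\gamma=(\eta_i+a)^2-(\eta_1+c)^2
\end{equation*}
lies in $F$. Moreover $\gamma \neq 0$, because $\beta-\gamma$ is a sum of fewer than $s$ squares. For $\rho \in \Gal(K/K_p)$ the condition $\rho\gamma-\gamma \in F$ gives $(\rho a-a)\eta_i \in F$, hence $\rho a=a$. Therefore $a$ and $\gamma$ are rational integers, and taking mean traces we find
\begin{equation} \label{gamma}
\gamma=(a-1/e)^2-(c-1/e)^2.
\end{equation}
We distinguish two cases.
\begin{enumerate}[i)]
\item Suppose $e>A$, and take $c=0$. From $\tr((\eta_i+a)^2) \leq \tr(\alpha_0)$ we get $(a-1/e)^2 \leq \tr(\beta)+1$, so $|2a|<A<e$. By \eqref{gamma} the number $a^2-2a/e$ is an integer. This forces $a=0$ and $\gamma=0$, a contradiction.
\item Suppose $e \leq A$. We never have $i=1$, since then $\gamma=2(a-c)\eta_1+a^2-c^2$ could be rational only for $a=c$, that is, for $\gamma=0$. This excludes $e=2$, where $\eta_2+a=-(\eta_1+1-a)$ and we could have chosen $i=1$. So $e \geq 3$, and two distinct values $c,c'$ in $\{0, \dots, e-1\}$ have the same index $i \neq 1$. Subtracting the two expressions for $\gamma$ we obtain $(a-a')\eta_i-(c-c')\eta_1 \in \Q$. But $1$, $\eta_1$ and $\eta_i$ are linearly independent over $\Q$ when $e \geq 3$, again a contradiction.
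\end{enumerate}
Hence some $\alpha_c$ has length greater than $s$, and the lengths are unbounded.
\end{proof}

\begin{thebibliography}{DKMWY}

\bibitem[BZ]{BZ}
E. Bombieri and U. Zannier, \emph{A note on heights in certain infinite extensions of $\Q$}, Rend. Lincei Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem[CDLR]{CDLR}
M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. \textbf{336} (1982), 45--82.

\bibitem[DGMY]{DGMY}
N. Daans, S. Gajovi\'c, S. H. Man and P. Yatsyna, \emph{Pythagoras numbers for infinite algebraic fields}, arXiv:2502.11222.

\bibitem[DKM]{DKM}
N. Daans, V. Kala and S. H. Man, \emph{Universal quadratic forms and Northcott property of infinite number fields}, J. London Math. Soc. (2024), doi:10.1112/jlms.70022; arXiv:2308.16721.

\bibitem[DKMWY]{DKMWY}
N. Daans, V. Kala, S. H. Man, M. Widmer and P. Yatsyna, \emph{Most totally real fields do not have universal forms or Northcott property}, arXiv:2409.11082.

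\bibitem[DLS]{DLS}
H. Davenport, D. J. Lewis and A. Schinzel, \emph{Polynomials of certain special types}, Acta Arith. \textbf{9} (1964), 107--116.

\bibitem[DZ]{DZ}
R. Dvornicich and U. Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem[HKK]{HKK}
J. S. Hsia, Y. Kitaoka and M. Kneser, \emph{Representations of positive definite quadratic forms}, J. Reine Angew. Math. \textbf{301} (1978), 132--141.

\bibitem[La]{Laurent}
M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[Lo]{Loxton}
J. H. Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

\bibitem[Mo]{Motzkin}
T. S. Motzkin, \emph{The arithmetic-geometric inequality}, in Inequalities (O. Shisha, ed.), Academic Press, 1967, 205--224.

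\bibitem[Pr]{Prakash}
O. Prakash, \emph{Northcott property and universality of higher degree forms}, preprint (2024).

\bibitem[Sc]{Scharlau}
R. Scharlau, \emph{On the Pythagoras number of orders in totally real number fields}, J. Reine Angew. Math. \textbf{316} (1980), 208--210.

\bibitem[Si]{Siegel}
C. L. Siegel, \emph{The trace of totally positive and real algebraic integers}, Ann. of Math. \textbf{46} (1945), 302--312.

\end{thebibliography}

\end{document}
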